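\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,geometry}

\newtheorem{Theo}{Theorem}[section]
\newtheorem{Pro}{Proposition}[section]
\newtheorem{Lem}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{Rem}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cJ}{\mathcal{J}}

\title{\textbf{A Short Proof of the Stability of Trains of Peakons for the Degasperis-Procesi Equation}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kabakouala proved in \cite{K1} that a well separated, ordered sum of $N$ Degasperis-Procesi peakons is stable in the energy space, among solutions with nonnegative momentum density. We give a short proof of this theorem that needs no modulation, no weight functions and no study of local extrema. It rests on two pointwise inequalities, which allow us to cut the solution sharply along straight lines. The error due to the initial separation $L$ improves from $L^{-1/8}$ to $L^{-1/4}$.
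\end{abstract}

\section{Introduction}
We study the Degasperis-Procesi (DP) equation
\[
u_{t}-u_{txx}+4uu_{x}=3u_{x}u_{xx}+uu_{xxx},\qquad t>0,\ x\in\R .
\]
Throughout the paper, the letters $y$, $v$, $h$ stand for
\[
y=(1-\partial_x^2)u,\qquad v=(4-\partial_x^2)^{-1}u,\qquad h=(1-\partial_x^2)^{-1}u^2,
\]
and a solution means a distributional solution of the conservation form
\begin{equation}\label{DP}
u_t+\tfrac12\,(u^2+3h)_x=0 .
\end{equation}
Of the many invariants of this integrable equation (see \cite{DHH}), we use two:
\[
E(u)=\int_\R \cE,\quad\text{where}\quad \cE=4v^2+5v_x^2+v_{xx}^2,\qquad\text{and}\qquad F(u)=\int_\R u^3 .
\]
The quadratic form $E$ has symbol $(1+\omega^2)/(4+\omega^2)$. Hence $\|u\|_\cH=\sqrt{E(u)}$ is a Hilbert norm, and $\|u\|_\cH\le\|u\|_{L^2}\le2\|u\|_\cH$.

The \textit{peakons} are the solutions $c\varphi(x-ct)$, where $\varphi(x)=e^{-|x|}$. Given speeds $0<c_1<\dots<c_N$ and positions $Z=(z_1,\dots,z_N)$, we write
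\[
S_Z=\sum_{i=1}^Nc_i\varphi(\cdot-z_i),\qquad \sigma=\min\{c_1,c_2-c_1,\dots,c_N-c_{N-1}\}.
\]

For $y\ge0$, the stability of one peakon is due to Lin and Liu \cite{LL}, who adapted the argument of Constantin and Strauss \cite{CS} for the Camassa-Holm equation. Their proof was shortened in \cite{K2}. Kabakouala \cite{K1} treated the trains $S_Z$ by the method of Martel, Merle and Tsai \cite{MMT}, in the form given to it for peakons by El Dika and Molinet \cite{EM}. Within the same framework, Khorbatly and Molinet \cite{KM} later allowed antipeakons in the train. The recent approach of Chen and Qiao \cite{CQ} concerns one peakon and perturbations that are small in $H^1\cap L^1$.

Let $\mathcal M^+(\R)$ be the cone of finite nonnegative measures, and let $Y_+=\{u\in H^1(\R):\ y\in\mathcal M^+(\R)\}$. As in \cite{K1}, solutions on a time interval $I$ are taken in
\[
\mathcal X(I)=\left\{u\in C(I;H^1(\R))\cap L^\infty(I;W^{1,1}(\R)):\ u_x\in L^\infty(I;BV(\R))\right\}.
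\]
We prove the following slightly stronger form of \cite[Theorem 1.1]{K1}.

\begin{Theo}[Stability of a Train of $N$ Peakons]\label{main}
Let $0<c_1<\dots<c_N$. There are positive constants $A$, $\varepsilon_0$, $L_0$, depending only on these speeds, with the following property. Let $0<\varepsilon<\varepsilon_0$, $L>L_0$ and $0<T\le+\infty$. Let $u\in\mathcal X([0,T[)$ be a solution of the DP equation whose initial datum satisfies
\begin{equation}\label{hyp}
u_0\in Y_+,\qquad \|u_0-S_{Z^0}\|_\cH\le\varepsilon^2,\qquad z^0_i-z^0_{i-1}\ge L\quad(2\le i\le N).
\end{equation}
Then for each $t\in[0,T[$ there is $\xi(t)=(\xi_1(t),\dots,\xi_N(t))$ such that
\begin{equation}\label{conc1}
\|u(t)-S_{\xi(t)}\|_\cH\le A\left(\sqrt\varepsilon+L^{-1/4}\right)
\end{equation}
and
\begin{equation}\label{conc2}
\xi_i(t)-\xi_{i-1}(t)\ge\tfrac34(L+\sigma t)>\tfrac L2\qquad(2\le i\le N).
\end{equation}
One may take for $\xi_i(t)$ any maximum point of $v(t,\cdot)$ on the window
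\[
K_i(t)=\left\{x\in\R:\ |x-z_i^0-c_it|\le\tfrac14(L+\sigma t)\right\}.
\]
\end{Theo}

These maximum points are the ones used in \cite{K1} (see Remark \ref{same}).

From \cite{MMT,EM,K1} we keep the general plan: a continuity argument, the almost monotonicity of the energy to the right of each gap, and a summation by parts. The three long steps of \cite{K1} are replaced as follows.
\begin{itemize}
\item The relation between $E$ and $F$ comes from one pointwise inequality (Lemma \ref{EF}). The auxiliary functions are those of Lin and Liu, but we write them in terms of $|v_x|$. The result then holds on any interval, and there is no need to list the extrema of $v$ as in \cite{LL,K1}, or to show that a bump has only one as in \cite{K2}.
\item The bumps are located by noting that $v$ is almost transported at speed $c_i$ in the $i$th window (Lemma \ref{loc}). This replaces the implicit function theorem and the modulation equations.
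\item The energy flux is nonlocal, but the maximum principle bounds it pointwise by the energy density (Lemma \ref{flux}). Monotonicity therefore holds with a sharp cutoff, and no weighted estimate is needed.
\end{itemize}
The only result on the DP equation that we use without proof is Theorem \ref{wp}.

\section{Preliminaries}
We first record the Cauchy theory and a few elementary formulas.

\begin{Theo}[Well-Posedness; See \cite{ELY,LY} and {\cite[Proposition 2]{KM}}]\label{wp}
For $u_0\in Y_+$ and $0<T\le+\infty$, equation \eqref{DP} has exactly one solution $u\in\mathcal X([0,T[)$ with $u(0)=u_0$. At all times, $u(t)\in Y_+$, $E(u(t))=E(u_0)$ and $F(u(t))=F(u_0)$.
\end{Theo}

The function $v$ associated with $\varphi$ is
\begin{equation}\label{rho}
\rho=(4-\partial_x^2)^{-1}\varphi=\tfrac13\varphi-\tfrac16\varphi^2=\tfrac16-\tfrac16(1-\varphi)^2 .
\end{equation}
It satisfies $3\rho\le\varphi\le6\rho$, $|\rho'|\le\rho$ and $|\rho''|\le\varphi$. Moreover $(1-\partial_x^2)\varphi=2\delta_0$ and $(1-\partial_x^2)\rho=\varphi^2/2$, so that
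\begin{equation}\label{dual}
\rho=\tfrac14\varphi*\varphi^2\qquad\text{and}\qquad \langle u,\varphi(\cdot-z)\rangle_\cH=2v(z)\quad\text{for } u\in L^2(\R).
\end{equation}
In particular $E(c\varphi)=c^2/3$. Direct integration gives $F(c\varphi)=2c^3/3$ and
\begin{equation}\label{cross}
\int_\R\varphi(x)\varphi(x-s)\,dx=(1+|s|)e^{-|s|}.
\end{equation}

\begin{Lem}[Consequences of the Sign Condition; Compare \cite{LY,K2}]\label{sign}
If $u\in Y_+$, then
\[
0\le3v\le u\le6v,\qquad |v_x|\le v,\qquad |h_x|\le h,\qquad \|u\|_{L^\infty}\le\|u\|_{L^2}.
\]
\end{Lem}

\begin{proof}
We have $u=\frac12\varphi*y$, $v=\frac12\rho*y$ and $h=\frac12\varphi*u^2$. The pointwise bounds, as well as $|u_x|\le u$, are thus inherited from the kernels. Finally $\|u\|_{L^\infty}^2\le\int|uu_x|\le\int u^2$.
\end{proof}

Weighted forms of the next identity appear in \cite{K1,ACKM}.

\begin{Lem}[Local Conservation of the Energy]\label{law}
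Let $u\in C([0,T[;H^1(\R))$ solve \eqref{DP}. Then $v$ is $C^1$ in $(t,x)$, with $v_t=-\frac12h_x$. For every $C^1$ function $\ell(t)$,
\begin{equation}\label{dJ}
\frac d{dt}\int_{\ell(t)}^{+\infty}\cE\,dx=\big(\Phi-\dot\ell\,\cE\big)(t,\ell(t)),\qquad\text{where}\quad \Phi=\tfrac23u^3-4u^2v+4vh+v_xh_x .
\end{equation}
\end{Lem}

\begin{proof}
Since $u^2+3h=(4-\partial_x^2)h$, equation \eqref{DP} reads $v_t=-\frac12h_x$. Both $v$ and $h$ are continuous in time with values in $H^3$, so $v$ is $C^1$ with values in $H^2$. Using $h_{xx}=h-u^2$ and $v_{xx}=4v-u$, we compute in $L^1(\R)$
\begin{align*}
\cE_t&=-4vh_x-5v_xh_{xx}-v_{xx}h_{xxx}\\
&=-4vh_x-4v_x(h-u^2)-v_xh_{xx}-v_{xx}h_x+(4v-u)(u^2)_x=-\Phi_x .
\end{align*}
Hence $(t,x)\mapsto\int_x^{+\infty}\cE$ has the continuous partial derivatives $\Phi$ and $-\cE$, and \eqref{dJ} is the chain rule.
\end{proof}

\section{An inequality for a single bump}
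On the whole line, the following estimate is the inequality of Lin and Liu \cite{LL}. It does not require $u$ to be close to a peakon.

\begin{Lem}[Relation Between $E$ and $F$ on an Interval]\label{EF}
Let $u\in Y_+$, $-\infty\le\alpha<\beta\le+\infty$ and $M=\sup_{]\alpha,\beta[}v$. Then, with $v(\pm\infty)=0$,
\[
\int_\alpha^\beta u^3\le18M\int_\alpha^\beta\cE-72M^3+405M\left(v(\alpha)^2+v(\beta)^2\right).
\]
\end{Lem}

\begin{proof}
Set
\[
b=6v-3|v_x|,\qquad P=4vv_x-3v_x|v_x|,\qquad Q=108v^2v_x-54vv_x|v_x|+9v_x^3 .
\]
The functions $P$ and $Q$ are $C^1$, because $v$ is $C^2$ and $(v_x|v_x|)_x=2|v_x|v_{xx}$. Since $u=4v-v_{xx}$, expanding gives
\begin{align*}
\cE-(u-b)^2&=\cE-(2v+v_{xx}-3|v_x|)^2=12v|v_x|-P_x,\\
u^3-(u+2b)(u-b)^2&=b^2(3u-2b)=27(2v-|v_x|)^2(2|v_x|-v_{xx})=216v^2|v_x|-Q_x .
\end{align*}
On $]\alpha,\beta[$, Lemma \ref{sign} gives $u+2b\le18v\le18M$. Multiplying the first identity by $18M$ and subtracting the second, we obtain there
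\begin{equation}\label{pt}
18M\cE-u^3\ge216(M-v)v|v_x|+(Q-18MP)_x .
\end{equation}
The first term on the right is $|\partial_xG(v)|$, where $G(s)=108Ms^2-72s^3$. Its integral over $]\alpha,\beta[$ is therefore at least
\[
2G(M)-G(v(\alpha))-G(v(\beta))\ge72M^3-108M\left(v(\alpha)^2+v(\beta)^2\right).
\]
At the endpoints, $|v_x|\le v\le M$ yields $|Q-18MP|\le(171+18\cdot7)Mv^2=297Mv^2$. Integrating \eqref{pt} gives the result.
\end{proof}

\section{Stability of the train}
From now on $u$ is a solution satisfying \eqref{hyp}, with $\varepsilon\le1\le L$. The constants $C$, and those implied by $O(\cdot)$, depend only on the speeds. By Theorem \ref{wp} and Lemma \ref{sign},
\begin{equation}\label{bd}
\|u(t)\|_{L^\infty}\le\|u(t)\|_{L^2}\le2\|u_0\|_\cH\le C .
\end{equation}
Put
\[
x_i(t)=z_i^0+c_it,\qquad r(t)=\tfrac18(L+\sigma t).
\]
Then $x_i-x_{i-1}\ge8r$ and $K_i=[x_i-2r,x_i+2r]$. Let $\xi_i(t)$ be any maximum point of $v(t,\cdot)$ on $K_i(t)$, and define
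\[
d(t)=\min\left\{\|u(t)-S_Z\|_\cH:\ |z_i-x_i(t)|\le r(t)\ \text{for all } i\right\}.
\]
Writing $z_i=x_i(t)+r(t)\zeta_i$, with $\zeta$ in the compact set $[-1,1]^N$, we see that $d$ is continuous.

\begin{Pro}[A Priori Estimate]\label{boot}
There are $\gamma\in\,]0,1[$ and $A>0$, depending only on the speeds, such that if $t_0\in[0,T[$ and
\begin{equation}\label{H}
\varepsilon\le\gamma,\qquad L^{-1}\le\gamma,\qquad d\le\gamma\ \text{ on }[0,t_0],
\end{equation}
then $|\xi_i(t_0)-x_i(t_0)|\le r(t_0)$ for all $i$, and \eqref{conc1} holds at time $t_0$.
\end{Pro}

This implies Theorem \ref{main}. Indeed, choose $\varepsilon_0\le\gamma$ and $L_0\ge1/\gamma$ such that $A(\sqrt{\varepsilon_0}+L_0^{-1/4})<\gamma$. We have $d(0)\le\varepsilon^2<\gamma$. If $d$ reached the value $\gamma$ at a first time $t_0$, the proposition would give $d(t_0)\le\|u(t_0)-S_{\xi(t_0)}\|_\cH<\gamma$, which is absurd. So the proposition applies at every time. This proves \eqref{conc1}, and also $\xi_i-\xi_{i-1}\ge6r$, which is \eqref{conc2}.

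It remains to prove the proposition. We assume \eqref{H}, with $\gamma$ small enough in terms of the speeds. The constants $C$ do not depend on $\gamma$ or $t_0$.

\subsection{Location of the bumps}

\begin{Lem}[Heights and Positions]\label{loc}
For $t\in[0,t_0]$ and $1\le i\le N$,
\begin{gather}
v(t,x)\le C\gamma\quad\text{for } x\notin K_1(t)\cup\dots\cup K_N(t),\label{out}\\
v(t,\xi_i(t))=c_i/6+O(\gamma),\label{height}\\
|\xi_i(t)-x_i(t)|\le r(t).\label{pos}
\end{gather}
\end{Lem}

\begin{proof}
For each $t$, pick $Z(t)$ with $|z_j(t)-x_j(t)|\le r(t)$ and $\|u(t)-S_{Z(t)}\|_\cH\le\gamma$, taking $Z(0)=Z^0$. No regularity in $t$ is required. The $z_j$ are at least $3L/4$ apart, so the Cauchy-Schwarz inequality, \eqref{bd} and \eqref{cross} give
\[
\Big\|u^2-\sum_jc_j^2\varphi^2(\cdot-z_j)\Big\|_{L^1}\le C(\gamma+L^{-1})\le C\gamma .
\]
We insert this in $v_t=-\frac14\varphi'*u^2$ and use \eqref{dual}. For $v$ and $v_x$ we use the embedding $H^2\subset W^{1,\infty}$. We get, uniformly in $x$,
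\begin{gather*}
v=\sum_jc_j\rho(x-z_j)+O(\gamma),\qquad v_x=\sum_jc_j\rho'(x-z_j)+O(\gamma),\\
v_t=-\sum_jc_j^2\rho'(x-z_j)+O(\gamma).
\end{gather*}
Outside $K_j$ we have $|x-z_j|\ge L/8$, so the $j$th term of each sum is $O(\gamma)$. This proves \eqref{out}, and also
\begin{equation}\label{tr}
v=c_i\rho(x-z_i)+O(\gamma),\qquad v_t+c_iv_x=O(\gamma)\qquad\text{on } K_i(t).
\end{equation}
In view of \eqref{rho}, the first relation gives \eqref{height} and, for small $\gamma$, the implication
\begin{equation}\label{imp}
x\in K_i(t)\ \text{ and }\ v(t,x)=c_i/6+O(\gamma)\quad\Longrightarrow\quad x=z_i(t)+O(\sqrt\gamma).
\end{equation}

Now let $0\le s\le t\le t_0$ with $t-s\le1$. For $\tau\in[s,t]$, the point $z_i(s)+c_i(\tau-s)$ stays within $r(s)$ of $x_i(\tau)$, and so belongs to $K_i(\tau)$. By \eqref{tr},
\[
v\big(t,z_i(s)+c_i(t-s)\big)=v(s,z_i(s))+O(\gamma)=c_i/6+O(\gamma).
\]
Then \eqref{imp} shows that $z_i(t)-z_i(s)=c_i(t-s)+O(\sqrt\gamma)$. Any $t\in[0,t_0]$ is reached from $0$ in at most $1+t$ such steps, and \eqref{imp} also applies to $x=\xi_i(t)$. Therefore $|\xi_i(t)-x_i(t)|\le C\sqrt\gamma\,(1+t)$. This is at most $r(t)$ as soon as $C\sqrt\gamma\le\min(1,\sigma)/8$.
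\end{proof}

\subsection{Monotonicity along straight lines}
Where $u$ is small, the energy can only move slowly to the right. The next lemma makes this precise, and holds for any function in $Y_+$.

\begin{Lem}[Pointwise Bound on the Flux]\label{flux}
Let $u\in Y_+$ and $R>0$. If $u\le\eta$ on $]p-R,p+R[$, then
\[
\Phi(p)\le20\eta\,\cE(p)+8\|u\|_{L^\infty}^3e^{-R}.
\]
\end{Lem}

\begin{proof}
Let $W=u^2+h-2\eta u$ and $B=2\|u\|_{L^\infty}^2$, so that $W\le B$ on $\R$. From $u_{xx}=u-y$ and $h_{xx}=h-u^2$ we get, in the sense of distributions,
\[
W_{xx}-W=2u_x^2+2(\eta-u)y\ge0\qquad\text{on } ]p-R,p+R[ .
\]
The continuous function $W-B\cosh(\cdot-p)/\cosh R$ is thus convex on every subinterval where it is positive. As it is nonpositive at $p\pm R$, it is nonpositive in between, and so $W(p)\le2Be^{-R}$. On the other hand, Lemma \ref{sign} gives
\[
\Phi\le\tfrac23u^3+5vh\le2u(u^2+h)=4\eta u^2+2uW .
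\]
We conclude with $u^2=(4v-v_{xx})^2\le5(4v^2+v_{xx}^2)\le5\cE$.
\end{proof}

We separate the bumps by the lines
\[
\ell_i(t)=\tfrac12\big(x_{i-1}(t)+x_i(t)\big)+\theta_i\qquad(2\le i\le N),
\]
where the constant $\theta_i\in[-L/8,L/8]$ is chosen to minimize $v(t_0,\ell_i(t_0))$. Since a minimum is at most an average,
\begin{equation}\label{cut}
v(t_0,\ell_i(t_0))^2\le\frac4L\,\|v(t_0)\|_{L^2}^2\le\frac CL .
\end{equation}
We also set $\ell_1=-\infty$, $\ell_{N+1}=+\infty$ and
\[
\cJ_i(t)=\int_{\ell_i(t)}^{+\infty}\cE(t,x)\,dx,
\]
so that $\cJ_1=E(u_0)$ and $\cJ_{N+1}=0$.

\begin{Pro}[Almost Monotonicity of $\cJ_i$]\label{mono}
For $1\le i\le N$, we have $\cJ_i(t_0)\le\cJ_i(0)+Ce^{-L/8}$.
\end{Pro}

\begin{proof}
Only $i\ge2$ needs a proof. The interval $]\ell_i-r,\ell_i+r[$ lies between $K_{i-1}$ and $K_i$, so \eqref{out} gives $u\le6v\le C\gamma$ on it. Moreover $\dot\ell_i\ge c_1$. For small $\gamma$, Lemmas \ref{law} and \ref{flux} then yield
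\[
\cJ_i'(t)\le(C\gamma-c_1)\,\cE(t,\ell_i(t))+Ce^{-r(t)}\le Ce^{-(L+\sigma t)/8}\qquad\text{on }[0,t_0],
\]
and we integrate in time.
\end{proof}

\subsection{Estimates at the initial time}
Put $\mu=\varepsilon^2+L^{-1}$.

\begin{Lem}[Initial Values of the Functionals]\label{init}
For $1\le i\le N$,
\[
\cJ_i(0)=\frac13\sum_{j=i}^Nc_j^2+O(\mu),\qquad\text{and}\qquad F(u_0)=\frac23\sum_{j=1}^Nc_j^3+O(\mu).
\]
\end{Lem}

\begin{proof}
By \eqref{hyp}, \eqref{bd} and the Cauchy-Schwarz inequality, replacing $u_0$ with $S_{Z^0}$ changes the densities $\cE$ and $u^3$ by $O(\varepsilon^2)$ in $L^1$. Expand these densities for $S_{Z^0}$, and recall that $\rho,|\rho'|,|\rho''|\le\varphi\le1$. By \eqref{cross}, the terms involving different peakons are $O(L^{-1})$ in $L^1$. The $j$th peakon alone contributes $2c_j^3/3$ to $F$ and $c_j^2/3$ to $E$. All but $O(e^{-3L/4})$ of its energy lies within $3L/8$ of $z_j^0$, hence between $\ell_j(0)$ and $\ell_{j+1}(0)$.
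\end{proof}

\subsection{Completion of the proof of Theorem \ref{main}}
We now prove Proposition \ref{boot}. Its first assertion is \eqref{pos}. For the second, we work at time $t_0$ and set $a_i=6v(\xi_i)$ and $a_0=0$. For small $\gamma$, \eqref{height} gives
\[
0=a_0<a_1<\dots<a_N .
\]
The interval $]\ell_i,\ell_{i+1}[$ contains $K_i$ and meets no other window. By \eqref{out} and \eqref{height}, the supremum of $v$ over this interval is $a_i/6$. We apply Lemma \ref{EF} on each of these intervals, bound the boundary terms by \eqref{cut}, and add:
\begin{equation}\label{sum}
F(u_0)=F(u(t_0))\le3\sum_{i=1}^Na_i\big(\cJ_i(t_0)-\cJ_{i+1}(t_0)\big)-\frac13\sum_{i=1}^Na_i^3+\frac CL .
\end{equation}
Since $a_i-a_{i-1}>0$, summation by parts, Proposition \ref{mono} and Lemma \ref{init} give
\[
3\sum_{i=1}^Na_i\big(\cJ_i(t_0)-\cJ_{i+1}(t_0)\big)=3\sum_{i=1}^N(a_i-a_{i-1})\cJ_i(t_0)\le\sum_{i=1}^Na_ic_i^2+C\mu .
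\]
Inserting this bound and the value of $F(u_0)$ in \eqref{sum}, we find
\[
\sum_{i=1}^N(a_i-c_i)^2(a_i+2c_i)=\sum_{i=1}^N\left(a_i^3-3a_ic_i^2+2c_i^3\right)\le C\mu .
\]
Hence $|a_i-c_i|\le C\sqrt\mu$ for all $i$. Finally, the $\xi_i$ are at least $3L/4$ apart by \eqref{pos}, and $E(u(t_0))=\cJ_1(0)$. So \eqref{dual} and Lemma \ref{init} yield
\begin{align*}
\|u(t_0)-S_{\xi}\|_\cH^2&=\cJ_1(0)-4\sum_ic_iv(\xi_i)+2\sum_{i,j}c_ic_j\rho(\xi_i-\xi_j)\\
&=\frac23\sum_ic_i(c_i-a_i)+O(\mu)\le C\sqrt\mu .
\end{align*}
As $\mu^{1/4}\le\sqrt\varepsilon+L^{-1/4}$, this is \eqref{conc1} at time $t_0$. Proposition \ref{boot} and Theorem \ref{main} are proved.\hfill$\square$

\begin{Rem}[The Choice of the Maximum Points]\label{same}
In \cite{K1}, $v(t,\cdot)$ is maximized over the intervals $J_1,\dots,J_N$ obtained by cutting $\R$ at the midpoints of modulation parameters $\tilde x_1<\dots<\tilde x_N$. This selects the same points as Theorem \ref{main}.

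Indeed, let $\tilde X$ be any increasing $N$-tuple for which $\|u(t)-S_{\tilde X}\|_\cH$ is small enough, in terms of the speeds. Then $v$ is uniformly close to $\sum_jc_j\rho(\cdot-\tilde x_j)$, so by \eqref{height} each $\xi_i$ lies within a distance $C$ of some $\tilde x_{j(i)}$. For $L_0$ large, \eqref{conc2} makes $i\mapsto j(i)$ strictly increasing, whence $j(i)=i$. Thus $|\tilde x_i-x_i|\le r+C<2r$, so $J_i$ contains $K_i$ and meets no other window. By \eqref{out} and \eqref{height}, $v$ has the same maximum points on $J_i$ as on $K_i$.
\end{Rem}

\begin{thebibliography}{99}
\bibitem{ACKM} M.~A. Alejo, M.~F. Cortez, C.~Kwak and C.~Mu\~noz, On the dynamics of zero-speed solutions for Camassa-Holm type equations, arXiv:1810.09594.

\bibitem{CQ} Y.~Chen and Z.~Qiao, Orbital stability of peakons for the $b$-family of equations, arXiv:2612.21373.

\bibitem{CS} A.~Constantin and W.~Strauss, Stability of peakons, \textit{Comm. Pure Appl. Math.} 53 (2000), 603--610.

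\bibitem{DHH} A.~Degasperis, D.~D. Holm and A.~N.~W. Hone, A new integrable equation with peakon solutions, \textit{Theoret. and Math. Phys.} 133 (2002), 1463--1474.

\bibitem{EM} K.~El Dika and L.~Molinet, Stability of multipeakons, \textit{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 26 (2009), 1517--1532.

\bibitem{ELY} J.~Escher, Y.~Liu and Z.~Yin, Global weak solutions and blow-up structure for the Degasperis-Procesi equation, \textit{J. Funct. Anal.} 241 (2006), 457--485.

\bibitem{K1} A.~Kabakouala, Stability in the energy space of the sum of $N$ peakons for the Degasperis-Procesi equation, arXiv:1601.07674.

\bibitem{K2} A.~Kabakouala, A remark on the stability of peakons for the Degasperis-Procesi equation, arXiv:1601.06994.

\bibitem{KM} B.~Khorbatly and L.~Molinet, On the orbital stability of the Degasperis-Procesi antipeakon-peakon profile, arXiv:1912.10895.

\bibitem{LL} Z.~Lin and Y.~Liu, Stability of peakons for the Degasperis-Procesi equation, \textit{Comm. Pure Appl. Math.} 62 (2009), 125--146.

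\bibitem{LY} Y.~Liu and Z.~Yin, Global existence and blow-up phenomena for the Degasperis-Procesi equation, \textit{Comm. Math. Phys.} 267 (2006), 801--820.

\bibitem{MMT} Y.~Martel, F.~Merle and T.-P. Tsai, Stability and asymptotic stability in the energy space of the sum of $N$ solitons for subcritical gKdV equations, \textit{Comm. Math. Phys.} 231 (2002), 347--373.
\end{thebibliography}

\end{document}
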